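\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rmax}{\mathbb{R}_{\max}}
\newcommand{\Rnn}{\Rmax^{n\times n}}
\newcommand{\digr}{\mathcal{D}}
\newcommand{\crit}{\mathcal{G}^c}
\newcommand{\thr}{\mathcal{T}^{ct}}
\newcommand{\cf}{\mathrm{cr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ep}{\mathrm{ep}}
\newcommand{\Wi}{\mathrm{Wi}}
\newcommand{\BN}{B_{\mathrm{N}}}
\newcommand{\BHA}{B_{\mathrm{HA}}}
\newcommand{\BCT}{B_{\mathrm{CT}}}
\newcommand{\hg}{\hat g}
\newcommand{\hgam}{\hat\gamma}

\begin{document}

\title[Sharp weak CSR thresholds and transience bounds]
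{Sharp Weak CSR Thresholds and a Cubic Transience Bound in Max-Plus Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merlet, Nowak and Sergeev bounded the time from which the powers of an
$n\times n$ max-plus matrix have a weak CSR expansion
$A^t=CS^tR\oplus B^t$. We lower their bound $g(n-2)+n$ to
$2(n-1)+(g-1)(c-2)$, where $g$ is the max-girth of the critical graph and
$c$ is the circumference of the digraph of $A$. The new bound is attained
whenever $g<c\le n$ and $\gcd(g,c)=1$. In their bound involving the length
of a longest path, we lower the coefficient $g+1$ to
$\lfloor\log_2g\rfloor+2$, which is optimal. Both results hold for all
three of their schemes, including the cycle threshold scheme, for which no
bound of Dulmage-Mendelsohn type was known.

We also find the optimal leading constant in the time needed for the CSR
term to dominate. For irreducible matrices with integer entries in an
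interval of length $w$, we prove that the largest transient is
$\frac{2}{27}(n+1)^3w+O(n^2+nw)$. The previous upper bounds have order
$n^4w$.
\end{abstract}

\maketitle

\section{Introduction}

The max-plus semiring is $\Rmax=\mathbb R\cup\{-\infty\}$ with the
operations $a\oplus b=\max(a,b)$ and $a\otimes b=a+b$. Its matrices are
multiplied by the rule $(AB)_{ij}=\max_k(a_{ik}+b_{kj})$, and all products
and powers of matrices below are of this kind. The recursion $x(t+1)=Ax(t)$
describes systems in which each event waits for several earlier ones. The
long-run behavior of such a system is governed by the powers $A^t$.

Let $A$ be irreducible, with maximum cycle mean $\lambda=\lambda(A)$. By a
theorem of Cohen et al.~\cite{CDQV}, there is a $\gamma\ge1$ such that
$A^{t+\gamma}=\lambda^{\otimes\gamma}\otimes A^t$ for all large $t$. The
time $T(A)$ from which this holds is the \emph{transient} of $A$. It is
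also the time from which $A^t=\lambda^{\otimes t}\otimes CS^tR$, for a
periodic sequence of matrices $CS^tR$ built from $A$; see
Sergeev~\cite{Ser}. Hartmann and Arguelles~\cite{HA} gave the first general
bound on $T(A)$, and Charron-Bost, F\"ugger and Nowak~\cite{CBFN} gave
bounds that use girth and cyclicity. A survey is~\cite{NCB}.

Merlet, Nowak and Sergeev~\cite{MNS} organized these bounds around the
\emph{weak CSR expansion}
\begin{equation}\label{e:weak}
A^t=\big(\lambda^{\otimes t}\otimes CS^tR\big)\oplus B^t,
\end{equation}
in which $B$ is what remains of $A$ when certain rows and columns are
erased. Let $T_1(A,B)$ be the least $T\ge0$ such that \eqref{e:weak} holds
for all $t\ge T$. Let $T_2(A,B)$ be the least $T\ge0$ such that
$\lambda^{\otimes t}\otimes CS^tR\ge B^t$ for all $t\ge T$. Then
\begin{equation}\label{e:max}
T(A)\le\max\big(T_1(A,B),T_2(A,B)\big).
\end{equation}
Three schemes for choosing $B$ are studied in~\cite{MNS}. For two of them,
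the main theorem of that paper extends to $T_1$ the classical bounds of
Wielandt~\cite{Wie} and of Dulmage and Mendelsohn~\cite{DM} on Boolean
matrices. The third, called the cycle threshold scheme, gives the smallest
$B$ and so the best $T_2$. For it, only Wielandt's bound and weaker
substitutes for the others were obtained.

Two later papers continue this work. For the Nachtigall scheme, matrices
that attain the two classical bounds are characterized in~\cite{MNS2}.
Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev~\cite{KMNS} refined the
bounds by means of cyclicity and factor rank. They note that their method
does not give analogues of the classical bounds for the cycle threshold
scheme. To our knowledge, the best bounds on $T_1$ so far are those
of~\cite{MNS,KMNS}.

We improve on them in three ways. First, we show that the quadratic part of
$T_1$ depends only on the lengths of the cycles: the dimension contributes
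just $2n$. Second, we show that the cycle threshold scheme obeys the same
graph-theoretic bounds as the other two. Third, we determine the leading
term of the worst case of $T_2$, for real and for integer entries. In the
integer case this lowers the degree in $n$ of the bound on $T(A)$ from four
to three.

Section~\ref{s:prel} fixes the notation and Section~\ref{s:schemes}
describes the schemes. The results are stated in Section~\ref{s:main} and
compared with earlier ones in Section~\ref{s:comp}.
Section~\ref{s:strategy} reduces the bounds on $T_1$ to a problem about
shortening walks. The reduction is proved in Section~\ref{s:transfer}, and
the problem is solved in Section~\ref{s:removal}. Section~\ref{s:T2} treats
$T_2$, and Section~\ref{s:tight} contains the matching lower bounds.

\section{Preliminaries}\label{s:prel}

\subsection{Walks in weighted digraphs}

The digraph $\digr(A)$ of $A\in\Rnn$ has nodes $1,\dots,n$ and an edge
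$(i,j)$ of weight $a_{ij}$ whenever $a_{ij}$ is finite. The \emph{length}
$l(W)$ of a walk $W$ is its number of edges, and its \emph{weight} $p(W)$
is the sum of their weights. The entry $a^{(t)}_{ij}$ of $A^t$ is the
greatest weight of a walk of length $t$ from $i$ to $j$, where
$\max\emptyset=-\infty$. A walk \emph{meets} a set of nodes if it visits
one of them. Counted with repetitions, $W$ makes $l(W)+1$ visits to nodes.

A \emph{path} is a walk without repeated nodes, possibly of length $0$. A
\emph{cycle} is a closed walk of positive length in which only the first
and last nodes coincide. We identify a cycle with its rotations. The
\emph{mean} of a cycle $Z$ is $p(Z)/l(Z)$, and $\lambda(A)$ is the greatest
mean of a cycle of $\digr(A)$. The cycles of mean $\lambda(A)$, their nodes
and their edges are called \emph{critical}. They form the \emph{critical
graph} $\crit(A)$, with node set $N_c$. Its strongly connected components
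(s.c.c.'s) are the \emph{critical components}. If $\lambda(A)=0$, all closed
walks in $\crit(A)$ have weight $0$.

A \emph{decomposition} of a walk $W$ from $i$ to $j$ is a family,
consisting of one path from $i$ to $j$ and some cycles, whose edges
together are those of $W$, with multiplicities. Every walk has a
decomposition. The number of visits of $W$ to a node equals the number of
members that contain this node. Conversely, by Euler's theorem, a path and
a family of cycles form a decomposition of some walk if and only if the
intersection graph of their node sets is connected.

The following fact was first applied to transients in~\cite{HA}. It is
proved by comparing partial sums modulo $q$.

\begin{lemma}\label{l:zero}
Among any $q$ integers there is a nonempty subfamily whose sum is divisible
by $q$.
\end{lemma}

\subsection{Cyclicity of digraphs}

Let $H$ be a strongly connected digraph with at least one edge. Its
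\emph{girth} $g(H)$ is the least length of a cycle, and its
\emph{cyclicity} $\gamma(H)$ is the greatest common divisor of the cycle
lengths. The nodes of $H$ split into $\gamma(H)$ \emph{cyclic classes},
which every walk visits in the same cyclic order. Every large enough
multiple of $\gamma(H)$ is the length of a closed walk at each node.

\subsection{CSR expansions}

Let $\lambda(A)$ be finite and let $\bar A=(-\lambda(A))\otimes A$. Let
$\sigma$ be the least common multiple of the cyclicities of the critical
components, and let $M=\bigoplus_{k\ge0}\bar A^{k\sigma}$. The matrix $C$
retains the critical columns of $M$, the matrix $R$ retains its critical
rows, and $S$ retains the entries of $\bar A$ on critical edges. All their
other entries are $-\infty$. We use these matrices only through the next
result.

\begin{theorem}[{\cite[Theorem 6.1]{MNS}}; see also \cite{SS}]\label{t:walks}
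Let $\lambda(A)=0$ and let $\sigma'$ be a positive multiple of $\sigma$.
Then $(CS^tR)_{ij}$ is the greatest weight of a walk from $i$ to $j$ that
meets $N_c$ and has length congruent to $t$ modulo $\sigma'$.
\end{theorem}

\begin{corollary}\label{c:walks}
Let $\lambda(A)=0$. If a walk $W$ from $i$ to $j$ meets a critical
component $H$ and $l(W)\equiv t\pmod{\gamma(H)}$, then
$p(W)\le(CS^tR)_{ij}$.
\end{corollary}

\begin{proof}
Insert into $W$ a closed walk of $H$ that makes its length congruent to $t$
modulo $\sigma$. The weight does not change.
\end{proof}

\section{Weak CSR Schemes}\label{s:schemes}

For real $\mu\le\lambda(A)$, let $\thr(\mu)$ be the union of the cycles of
mean at least $\mu$, and set $\thr(-\infty)=\digr(A)$. Let $\mu^{ct}$ be the
greatest real $\mu$ for which some s.c.c.\ of $\thr(\mu)$ has no critical
node, or $-\infty$ if there is no such $\mu$. Let $N_{ct}$ be the set of
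nodes of those s.c.c.'s of $\thr(\mu^{ct})$ that contain a critical node.

\begin{definition}
A matrix $B$ is \emph{admissible} for $A$ if, for some set $N$ with
$N_c\subseteq N\subseteq N_{ct}$, it is obtained from $A$ by filling the
rows and columns indexed by $N$ with $-\infty$.
\end{definition}

The choice $N=N_c$ is the \emph{Nachtigall scheme} and gives $\BN$. The
choice $N=N_{ct}$ is the \emph{cycle threshold scheme} and gives $\BCT$.
The matrix $\BHA$ of the \emph{Hartmann-Arguelles scheme} lies between
these two by \cite[Proposition 3.3]{MNS}. So it is admissible too, and we
do not need its definition.

Call \emph{level} of a node $v$ the greatest mean $h(v)$ of a cycle through
$v$. The critical nodes are those of level $\lambda(A)$. The next lemma is
a variant of the staircase construction in \cite[Section 8.3]{MNS}.

\begin{lemma}\label{l:chain}
\begin{enumerate}
\item[(i)] Every node of $N_{ct}$ has finite level at least $\mu^{ct}$.
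Every node of level greater than $\mu^{ct}$ is in $N_{ct}$.
\item[(ii)] Let $v\in N_{ct}$ have level $\mu<\lambda(A)$. There are cycles
$Z_1,\dots,Z_k$ of mean $\mu$ such that $Z_1$ contains $v$, consecutive
cycles share a node, all nodes of $Z_1,\dots,Z_{k-1}$ have level $\mu$, and
some node of $Z_k$ has greater level.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every node of $N_{ct}$ lies on a cycle of mean at least $\mu^{ct}$. If
$h(v)>\mu^{ct}$, then the s.c.c.\ of $v$ in $\thr(h(v))$ has a critical
node, by the maximality of $\mu^{ct}$. It lies within an s.c.c.\ of
$\thr(\mu^{ct})$, so $v\in N_{ct}$.

(ii) The s.c.c.\ of $v$ in $\thr(\mu)$ has a critical node. This was just
shown for $\mu>\mu^{ct}$, and for $\mu=\mu^{ct}$ it is the definition of
$N_{ct}$. Follow a path of $\thr(\mu)$ from $v$ to that node, and choose
through each of its edges a cycle of mean at least $\mu$. Stop at the first
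cycle that has a node of level greater than $\mu$. Each cycle chosen so far
contains a node of level $\mu$, so its mean is exactly $\mu$.
\end{proof}

We call such a sequence $Z_1,\dots,Z_k$ a \emph{chain at $v$}.

\section{Main Results}\label{s:main}

The bounds involve the following parameters:
\begin{itemize}
\item $\cf$, the circumference of $\digr(A)$, that is, the length of a
longest cycle;
\item $\cd$, the length of a longest path of $\digr(A)$;
\item $\hg$ and $\hgam$, the greatest girth and the greatest cyclicity of a
critical component;
\item $\ep(H)$, the exploration penalty of a critical component $H$
(Definition~\ref{d:red});
\item $\|A\|$, the greatest finite entry of $A$ minus the least one.
\end{itemize}
For a critical component $H$ with $|H|$ nodes, set $n_H=|H|$ if
$\gamma(H)=1$, and $n_H=\min(|H|,\cf)$ otherwise.

\begin{theorem}\label{t:T1}
Let $A\in\Rnn$ have finite $\lambda(A)$ and let $B$ be admissible, for
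instance $\BN$, $\BHA$ or $\BCT$. Then
\begin{align}
T_1(A,B)&\le2(n-1)+(\hg-1)(\cf-2),\label{e:DM}\\
T_1(A,B)&\le2(n-1)+(\cf-2)^2\qquad\text{if }\cf\ge2,\label{e:Wi}\\
T_1(A,B)&\le(\hg-1)(\cf-1)+(\lfloor\log_2\hg\rfloor+2)\,\cd,\label{e:log}\\
T_1(A,B)&\le\max_H\big((\gamma(H)-1)(\cf-1)+2n-1-n_H+\ep(H)\big),
\label{e:DMep}\\
T_1(A,B)&\le(\hgam-1)(\cf-1)+(\lfloor\log_2\hgam\rfloor+2)\,\cd
+\max_H\ep(H),\label{e:logep}
\end{align}
where $H$ ranges over the critical components.
\end{theorem}

Repeating the Nachtigall expansion gives the CSR decomposition
of~\cite{SS}. The following improves \cite[Corollary 4.3]{MNS}.

\begin{corollary}[CSR decomposition]\label{c:dec}
Let $\cf\ge2$. Set $A_1=A$ and, as long as $\lambda_k=\lambda(A_k)$ is
finite, let $C_k,S_k,R_k$ be the CSR terms of $A_k$ and let $A_{k+1}$ be
its Nachtigall matrix. Then
$A^t=\bigoplus_k\lambda_k^{\otimes t}\otimes C_kS_k^tR_k$ for all
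$t\ge2(n-1)+(\cf-2)^2$.
\end{corollary}

Bound \eqref{e:DM} can be combined with the two parameters used
in~\cite{KMNS}. The \emph{factor rank} of $A$ is the least $r$ such that
$A$ is the product of an $n\times r$ and an $r\times n$ matrix.

\begin{theorem}\label{t:Kim}
Let $A\in\Rnn$ be irreducible, with finite $\lambda(A)$ and factor rank
$r$. Let $d$ be the cyclicity of $\digr(A)$, and set
\[
F(x)=2(x-d)-(x\bmod d)+\Big(\frac{\hg}{d}-1\Big)
\big(\min(\cf,d\lfloor x/d\rfloor)-2d\big).
\]
Then $T_1(A,B)\le F(n)$ for every admissible $B$, and
$T_1(A,\BN)\le F(r)+1$.
\end{theorem}

The next theorem shows that \eqref{e:DM} and \eqref{e:Wi} are attained, and
that the coefficient of $\cd$ in \eqref{e:log} cannot be lowered for any
value of $\hg$.

\begin{theorem}\label{t:tight}
\begin{enumerate}
\item[(i)] Let $1\le g<c\le n$ and $\gcd(g,c)=1$. There is an irreducible
$A\in\Rnn$ with $\hg=g$ and $\cf=c$ such that
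$T_1(A,B)=2(n-1)+(g-1)(c-2)$ for every admissible $B$. With $g=c-1$, this
gives equality in \eqref{e:Wi} for all $2\le c\le n$.
\item[(ii)] For every $g\ge1$ there are irreducible matrices with $\hg=g$,
$\cf=2g$ and arbitrarily large $\cd$ such that
$T_1(A,B)>(\lfloor\log_2g\rfloor+2)(\cd-2g)-g$ for every admissible $B$.
\end{enumerate}
\end{theorem}

We turn to $T_2$. If $\lambda(B)=-\infty$, then $\digr(B)$ has no cycle and
$T_2(A,B)\le n$.

\begin{theorem}\label{t:T2}
Let $A\in\Rnn$ be irreducible and let $B$ be admissible, with finite
$\lambda(B)$. Then
\begin{equation}\label{e:T2}
T_2(A,B)\le\Big(\frac{n^2}{8}+n\Big)\frac{\|A\|}{\lambda(A)-\lambda(B)}
+\frac{n(n+1)}2.
\end{equation}
The constant $1/8$ cannot be lowered.
\end{theorem}

\begin{theorem}\label{t:int}
Let $A\in\Rnn$ be irreducible, with integer finite entries and
$\|A\|\ge1$. Then
\begin{equation}\label{e:int}
T(A)\le\frac2{27}(n+1)^3\,\|A\|+\frac{n(n+1)}2.
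\end{equation}
For integers $n\ge3$ and $w\ge1$, the greatest transient of such a matrix
with $\|A\|=w$ is $\frac2{27}(n+1)^3w+O(n^2+nw)$, with an absolute implied
constant.
\end{theorem}

\section{Comparison to Previous Transience Bounds}\label{s:comp}

Write $\Wi(n)=(n-1)^2+1$ for $n\ge2$. For $B=\BN$ and $B=\BHA$, the first
three bounds on $T_1$ in \cite[Theorem 4.1]{MNS} are
\[
\Wi(n),\qquad \hg(n-2)+n,\qquad(\hg-1)(\cf-1)+(\hg+1)\,\cd .
\]
Bound \eqref{e:Wi} equals $\Wi(\cf)+2(n-\cf)$, so it is smaller than the
first unless $\digr(A)$ has a Hamiltonian cycle. Bound \eqref{e:DM} is
smaller than the second by $(\hg-1)(n-\cf)$. Bound \eqref{e:log} equals the
third for $\hg\le2$ and is smaller for $\hg\ge3$. In the same way,
\eqref{e:logep} improves the fifth bound of that theorem. The term for $H$
in \eqref{e:DMep} is at most $\gamma(H)(n-1)+n-|H|+\ep(H)$, which is the
fourth.\footnote{We use the form derived in \cite[Table 2]{MNS}. The arXiv
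version of the theorem displays $\hgam(n-2)+n-|N_c|+\ep$. That would be
$2n-3$ for the matrices of Theorem~\ref{t:tight}(i) with $g=1$, whose
threshold is $2n-2$.}
The gain can be one of order. If $\cf\le\sqrt n$, we get $T_1\le3n$, while
all five earlier bounds can have order $n^{3/2}$.

For $B=\BCT$, the bounds of \cite[Theorem 4.4]{MNS} are $\Wi(n)$,
\[
(n-1)\,\cf+\min(n,\cd+\cf+1)\qquad\text{and}\qquad
(\cd+\cf-1)\,\cf+\cd+1.
\]
All three follow from Theorem~\ref{t:T1}. If $\digr(A)$ is Hamiltonian and
$\hg=1$, they are quadratic in $n$, while \eqref{e:DM} gives $2n-2$.

In \cite{KMNS}, Kim's bound~\cite{Kim}
$K(n)=\hg(\lfloor n/d\rfloor-2)+n$ is proved for $\BN$ and $\BHA$, and the
bound $K(r)+1$ is proved for $\BN$. We have
\[
K(x)-F(x)=\Big(\frac{\hg}d-1\Big)\max\big(0,\,d\lfloor x/d\rfloor-\cf\big).
\]
So Theorem~\ref{t:Kim} refines both bounds and extends the first to $\BCT$.
The second has no such extension (Remark~\ref{r:rank}).

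The bound of \cite[Theorem 4.5]{MNS} that uses the same data as
\eqref{e:T2} has leading term $(n^2-n+1)\|A\|/(\lambda(A)-\lambda(B))$.
Since $\lambda(A)-\lambda(B)\le\|A\|$, this term alone exceeds \eqref{e:T2}
for $n\ge7$. An example of Hartmann and Arguelles, discussed
in~\cite{NCB}, had shown that the constant of $n^2$ is at least $1/9$.

For integer matrices, Charron-Bost et al.~\cite{CBFN} proved that the orbit
of a fixed vector with finite entries has transient $O(n^3\|A\|)$, and that
this order is attained. For the matrix powers they obtained
$O(n^4\|A\|)$, and the same degree appears in \cite[Remark 4.7]{MNS}.
Theorem~\ref{t:int} closes this gap. It does not follow from \eqref{e:T2},
because $\lambda(A)-\lambda(B)$ can have order $n^{-2}$.

Some earlier bounds remain better in special cases. These include the
bounds of Wielandt and Schwarz type in~\cite{KMNS} when $\hg$ is as large
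as the cyclicity and the rank allow. They also include the bounds on $T_2$
in \cite{MNS,KMNS} that use further parameters or assume finite entries.

\section{Proof Strategy}\label{s:strategy}

Adding a constant to all entries of $A$ changes none of the thresholds. So
we assume $\lambda(A)=0$ when proving upper bounds. As in~\cite{MNS}, the
expansion \eqref{e:weak} then follows from two statements.
\begin{enumerate}
\item Scheme-independent part: $A^t\ge CS^tR$.
\item Scheme-dependent part: a walk of length $t$ from $i$ to $j$ that
meets $N_{ct}$ has weight at most $(CS^tR)_{ij}$.
\end{enumerate}
Indeed, $A^t\ge B^t$ always holds, and a walk that avoids $N_{ct}$ is a
walk of $\digr(B)$ for every admissible $B$.

Both parts rest on shortening a walk while keeping its length modulo some
integer. The first notion below is modeled on the cycle removal threshold
of~\cite{MNS} and the walk reduction threshold of~\cite{KMNS}. We require
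it to be uniform over subgraphs and weights. The second notion comes
from~\cite{CBFN}; we round it up to a multiple of the modulus.

\begin{definition}\label{d:red}
Let $X$ be a nonempty set of nodes and let $m\ge1$.
\begin{enumerate}
\item An integer $L$ is a \emph{reduction bound for $(X,m)$} if the
following holds for every subgraph $\digr$ of $\digr(A)$, every real
weighting $p'$ of its edges without cycles of positive weight, and every
node set $X'\supseteq X$. For each walk $W$ of $\digr$ that meets $X'$,
there is a walk $V$ of $\digr$ with the same ends that meets $X'$ and
satisfies
\[
l(V)\equiv l(W)\pmod m,\qquad l(V)\le L,\qquad p'(V)\ge p'(W).
\]
\item Let $X$ lie in a critical component $H$, and let $\gamma(H)$ divide
$m$. The \emph{exploration penalty} $\ep^m(X)$ is the least multiple
$e\ge0$ of $m$ such that every multiple of $m$ from $e$ on is the length of
a closed walk of $H$ at each node of $X$. We write
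$\ep(H)=\ep^{\gamma(H)}(H)$.
\end{enumerate}
\end{definition}

Note that $\ep^{l(Z)}(Z)=0$ for a critical cycle $Z$.

\begin{proposition}[From reduction bounds to weak CSR]\label{p:transfer}
For each critical component $H$, choose a nonempty set $X_H$ of its nodes,
a positive multiple $m_H$ of $\gamma(H)$, and a reduction bound $L_H$ for
$(X_H,m_H)$. Then, for every admissible $B$,
\[
T_1(A,B)\le\max_H\big(L_H-m_H+1+\ep^{m_H}(X_H)\big).
\]
\end{proposition}

The corresponding formula in \cite[Proposition 6.5]{MNS} covers $\BN$ and
$\BHA$ only. For $\BCT$, that paper restores the length $t$ after each step
towards the critical graph, which forces it to work modulo the lengths of
noncritical cycles. We keep a single modulus and do not restore the length.
Instead, each missing edge is valued at the greatest level reached so far.

\section{Proof of Proposition~\ref{p:transfer}}\label{s:transfer}

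We use repeatedly that
\begin{equation}\label{e:round}
l\le L,\quad t\ge L-m+1,\quad l\equiv t\pmod m
\qquad\Longrightarrow\qquad l\le t.
\end{equation}

\subsection{Scheme-independent part}

\begin{lemma}\label{l:indep}
If $t\ge L_H-m_H+1+\ep^{m_H}(X_H)$ for all $H$, then $A^t\ge CS^tR$.
\end{lemma}

\begin{proof}
Let $(CS^tR)_{ij}$ be finite. By Theorem~\ref{t:walks}, it is the weight of
a walk $W$ from $i$ to $j$ that meets some critical component $H$ and has
length congruent to $t$ modulo all the chosen moduli. After inserting $m_H$
copies of a suitable closed walk of $H$, we may assume that $W$ meets $X_H$
and $l(W)\equiv t\pmod{m_H}$.

Let $V$ be the walk given by the reduction bound $L_H$. By
\eqref{e:round}, applied to $t-\ep^{m_H}(X_H)$, the number $t-l(V)$ is a
multiple of $m_H$ that is at least $\ep^{m_H}(X_H)$. Insert a closed walk
of $H$ of this length where $V$ meets $X_H$. The result has length $t$ and
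weight $p(V)\ge p(W)$.
\end{proof}

\subsection{Scheme-dependent part}

\begin{lemma}\label{l:dep}
Let $t\ge L_H-m_H+1$ for all $H$. If a walk $W$ of length $t$ from $i$ to
$j$ meets $N_{ct}$, then $p(W)\le(CS^tR)_{ij}$.
\end{lemma}

\begin{proof}
We first fix a route to the critical graph. By Lemma~\ref{l:chain}(i), among
the nodes of greatest level on $W$ there is one, $v_0$, in $N_{ct}$. As
long as $v_s$ is not critical, choose a chain at $v_s$ and let $v_{s+1}$ be
a node of greatest level on this chain. Then
$h(v_{s+1})>h(v_s)\ge\mu^{ct}$, so $v_{s+1}\in N_{ct}$. There are finitely
many levels, so we reach a critical node $v_f$. With $\mu_s=h(v_s)$ we have
$\mu_0<\dots<\mu_f=0$. Let $H$ be the critical component of $v_f$, and let
$m=m_H$.

We now construct walks $W_0=W,W_1,\dots,W_f$ from $i$ to $j$ such that:
\begin{enumerate}
\item[(a)] $l(W_s)\le t$ and $l(W_s)\equiv t\pmod m$;
\item[(b)] all nodes of $W_s$ have level at most $\mu_s$;
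\item[(c)] $W_s$ visits $v_s$ if $s<f$, and $W_f$ meets $H$;
\item[(d)] $p(W_s)+\mu_s\,(t-l(W_s))\ge p(W)$.
\end{enumerate}
These conditions hold for $s=0$. Suppose that they hold for some $s<f$. Let
$Z_1,\dots,Z_k$ be the chain chosen at $v_s$, and let $\digr$ consist of
the nodes and edges of $W_s,Z_1,\dots,Z_k$.

No cycle of $\digr$ has mean greater than $\mu_s$. Indeed, all nodes of
such a cycle would have level greater than $\mu_s$, so none of them would
lie on $W_s$ or on $Z_1,\dots,Z_{k-1}$. The cycle would use only edges of
$Z_k$. It would therefore be $Z_k$, whose mean is $\mu_s$.

Hence the weighting $p'$ obtained by subtracting $\mu_s$ from each edge
weight has no positive cycle in $\digr$. Insert $m$ copies of each of
$Z_1,\dots,Z_k$ into $W_s$. This changes neither $p'$ nor the length modulo
$m$, and the new walk visits $v_{s+1}$. Apply the reduction bound $L_H$ to
it, in $\digr$, with weights $p'$ and $X'=X_H\cup\{v_{s+1}\}$. Call the
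result $W_{s+1}$.

Condition (a) follows from \eqref{e:round}. Condition (b) holds because all
nodes of $\digr$ have level at most $\mu_{s+1}$. If $s+1<f$, then $\digr$
has no critical node, so $W_{s+1}$ can meet $X'$ only at $v_{s+1}$. If
$s+1=f$, then $X'$ lies in $H$. This proves (c). Finally, since
$t-l(W_{s+1})\ge0$ and $\mu_{s+1}>\mu_s$,
\begin{align*}
p(W_{s+1})+\mu_{s+1}(t-l(W_{s+1}))&\ge p'(W_{s+1})+\mu_st\\
&\ge p'(W_s)+\mu_st=p(W_s)+\mu_s(t-l(W_s)),
\end{align*}
which proves (d).

For $s=f$, condition (d) reads $p(W_f)\ge p(W)$. By (a), (c) and
Corollary~\ref{c:walks}, we have $p(W_f)\le(CS^tR)_{ij}$.
\end{proof}

Lemmas~\ref{l:indep} and~\ref{l:dep} prove Proposition~\ref{p:transfer}.

\section{Cycle Removal}\label{s:removal}

\subsection{Cycle removal along a spanning tree}

Like Hartmann and Arguelles~\cite{HA}, we discard cycles from a fixed
decomposition. The difficulty is to bound the total length of the cycles
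that must stay for the sake of connectivity. We show that, apart from a few
of them, they cover each node at most twice. The lemma is in the spirit of
the known fact that a graph whose spanning trees have few leaves consists
mostly of paths; compare~\cite{KW}.

In a rooted tree, a \emph{leaf} will mean a childless vertex other than the
root.

\begin{lemma}\label{l:tree}
Let $F_0,\dots,F_k$, with $k\ge1$, be finite sets whose intersection graph
on $\{0,\dots,k\}$ is connected. There are a spanning tree of this graph,
rooted at $0$, and a set $E\subseteq\{1,\dots,k\}$ with the following
properties.
\begin{enumerate}
\item[(a)] The tree has $|E|+1$ leaves.
\item[(b)] If $u\ne v$ are outside $E$ and $F_u\cap F_v\ne\emptyset$, then
one of $u,v$ is the parent of the other.
\item[(c)] To the non-leaves $u\in E$ one can assign distinct elements
$z_u\in F_u$, each of which lies in $F_v$ for exactly one $v\notin E$.
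\end{enumerate}
\end{lemma}

\begin{proof}
Start from the tree $\{0\}$ and process its vertices one at a time,
beginning with $0$. To process $u$, attach to it as children all of its
neighbors that are not yet in the tree. If $u$ receives a child, process
one of its children next. Otherwise choose any unprocessed vertex of the
tree, put it in $E$, and process it next; if there is none, stop. By
connectivity, the final tree is spanning.

The elements of $E$ are the vertices processed right after a leaf, and the
last vertex processed is a leaf. This gives (a).

In (b), let $u$ be processed before $v$. Once $u$ has been processed, its
neighbor $v$ is in the tree. So the parent of $v$ is processed no later
than $u$. As $v\notin E\cup\{0\}$, it is processed right after its parent.
Hence this parent is $u$.

For (c), let $v\notin E$ be the child of $u$ processed right after $u$, and
choose $z_u\in F_u\cap F_v$. Suppose that $z_u\in F_{v'}$ for another
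$v'\notin E$. The parent of $v$ is in $E$, so $v'$ is a child of $v$ by
(b). But $v'$ is a neighbor of $u$, so it was in the tree before $v$ was
processed, a contradiction. Thus $z_u$ determines $v$, and hence $u$.
\end{proof}

\begin{proposition}\label{p:tree}
Let $\digr$ be a digraph on $n$ nodes and let $m\ge1$. Let $d$ divide $m$
and all cycle lengths of $\digr$, and set $q=m/d$. Let $W$ be a walk that
meets a node set $X$. From any decomposition of $W$ one can discard cycles
so that the rest is a decomposition of a walk $V$ that meets $X$, satisfies
$l(V)\equiv l(W)\pmod m$, and has the following properties.
\begin{enumerate}
\item[(i)] Let $Y$ be a node set, and let $c_Y\ge0$ be such that no cycle
has more than $c_Y$ nodes in $Y$. Then the number of visits of $V$ to $Y$
is at most
\[
2|Y|+(q-1)c_Y-\kappa,\qquad\text{where }
\kappa=\begin{cases}|X\cap Y|&\text{if }q=1,\\
\min(|X\cap Y|,c_Y)&\text{if }q>1.\end{cases}
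\]
\item[(ii)] If $d=1$, $|X|\ge m\ge2$ and no cycle is longer than $m$, then
$l(V)\le2n-1+(m-1)(m-2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the subfamilies that contain the path, have a connected
intersection graph, meet $X$, and have total length congruent to $l(W)$
modulo $m$. Take a minimal one, and let $V$ be a walk that it decomposes.
If it consists of the path alone, then $V$ visits each node at most once,
and both claims hold.

Otherwise apply Lemma~\ref{l:tree} to the node sets of its members, with
the path as root. By (b), every node lies in at most two members outside
$E$. If it lies in two, then one of them is not a leaf.

Any set of leaves can be discarded without loss of connectivity. By
Lemma~\ref{l:zero}, among any $q$ leaves there are some whose total length
is a positive multiple of $m$. We distinguish two cases.

\emph{Case 1: a member that is not a leaf meets $X$.} By minimality there
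are at most $q-1$ leaves, and none has length $m$. So $q\ge2$ and
$|E|\le q-2$. The number of visits to $Y$ is at most $2|Y|+(q-2)c_Y$.

\emph{Case 2: only leaves meet $X$.} Reserve one leaf that meets $X$. By
minimality there are at most $q-1$ other leaves, and none of these has
length $m$. So $|E|\le q-1$. Each node of $X$ lies in at most one member
outside $E$. The number of visits to $Y$ is therefore at most
$2|Y|-|X\cap Y|+(q-1)c_Y$.

This proves (i). For (ii), we have $q=m$, and we repeat the count with $Y$
the set of all nodes. A member $u\in E$ that is not a leaf contributes at
most $m$ visits. On the other hand, the node $z_u$ lies in only one member
outside $E$, where we had allowed two. In Case 2 this saving is additional
to the one on $X$, because $u$ does not meet $X$. So the net contribution
of $u$ is at most $m-1$. A leaf in $E$ also contributes at most $m-1$,
except that the reserved leaf may contribute $m$. Hence $l(V)+1$ is at most
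$2n+(m-2)(m-1)$ in Case 1, and at most $2n-m+(m-1)^2+1$ in Case 2. These
two numbers are equal.
\end{proof}

When no cycle has positive weight, discarding cycles cannot lower the
weight of a walk. So Proposition~\ref{p:tree} provides reduction bounds.

\subsection{Cycle exchange}

To obtain the logarithm in \eqref{e:log}, we also allow cycles of a walk to
be replaced by further copies of other cycles of the walk. The exchange
argument behind \eqref{e:prod} is due to Gomory~\cite{Gom}; see also
Eisenbrand and Shmonin~\cite{ES}. We combine it with the splitting of a
walk into paths used in~\cite{CBFN} and \cite[Proposition 9.2]{MNS}.

\begin{proposition}\label{p:exchange}
For all $X$ and $m$, the number
$(m-1)\,\cf+(\lfloor\log_2m\rfloor+2)\,\cd$ is a reduction bound for
$(X,m)$.
\end{proposition}

\begin{proof}
Let $\digr,p',X',W$ be as in Definition~\ref{d:red}. Consider the pairs
$(U,x)$, where $U$ is a walk of $\digr$ that has the same ends as $W$ and
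meets $X'$, and $x=(x_Z)$ is a vector of nonnegative integers indexed by
the cycles of $\digr$. We require that $x_Z>0$ only if $Z$ shares a node
with $U$. Then inserting $x_Z$ copies of each $Z$ into $U$ gives a walk
$V$. We also require that $l(V)\equiv l(W)\pmod m$. One such pair is
$(W,0)$.

Choose a pair for which the vector
\[
\Big(-p'(V),\ l(V),\ -\sum_Zx_Z,\ x\Big)
\]
is lexicographically least. This is possible because the greatest weight is
attained, by Proposition~\ref{p:tree}, and only finitely many pairs give
each value of $l(V)$. Clearly $p'(V)\ge p'(W)$.

Suppose that two distinct integer vectors $y,y'$ with $0\le y,y'\le x$
satisfy $\sum y_Zl(Z)\equiv\sum y'_Zl(Z)\pmod m$. Then $(U,x+y-y')$ and
$(U,x-y+y')$ are both allowed pairs. Their vectors are distinct, and their
average is the vector of $(U,x)$. So one of them is lexicographically
smaller, a contradiction. Hence
\begin{equation}\label{e:prod}
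\prod_Z(x_Z+1)\le m.
\end{equation}
Thus $\sum x_Z\le m-1$, and the number $k$ of cycles with $x_Z>0$ is at
most $\lfloor\log_2m\rfloor$.

Mark on $U$ one visit to $X'$ and one visit to each of these $k$ cycles.
The marks cut $U$ into at most $k+2$ pieces. If a piece is not a path, then
some consecutive edges of it form a cycle $Z$. Cut $Z$ out of $U$ and add
$1$ to $x_Z$. The shortened walk still visits all marked nodes and a node
of $Z$. So we get an allowed pair with the same weight and length and with
greater $\sum x_Z$, a contradiction. Hence $l(U)\le(k+2)\,\cd$, and
$l(V)\le(k+2)\,\cd+(m-1)\,\cf$.
\end{proof}

\subsection{Deduction of the bounds on $T_1$}

\begin{proof}[Proof of Theorem~\ref{t:T1}]
For a critical component $H$, write $g=g(H)$ and $\gamma=\gamma(H)$, and
let $Z$ be a cycle of $H$ of length $g$. Apply
Proposition~\ref{p:transfer} with the choices in Table~\ref{tab}. There,
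Proposition~\ref{p:tree} is used in $\digr(A)$ with $d=1$, with $Y$ the set
of all nodes, and with $c_Y=\cf$. Enlarging $X$ cannot decrease $\kappa$,
so the values $L_H$ are indeed reduction bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Bound&$X_H$&$m_H$&$L_H$&Prop.\\\hline
\eqref{e:DM}; \eqref{e:Wi} if $g<\cf$&$Z$&$g$&$2n-1-g+(g-1)\,\cf$
&\ref{p:tree}(i)\\\hline
\eqref{e:Wi} if $g=\cf$&$Z$&$g$&$2n-1+(g-1)(g-2)$&\ref{p:tree}(ii)\\\hline
\eqref{e:log}&$Z$&$g$&$(g-1)\,\cf+(\lfloor\log_2g\rfloor+2)\,\cd$
&\ref{p:exchange}\\\hline
\eqref{e:DMep}&$H$&$\gamma$&$2n-1-n_H+(\gamma-1)\,\cf$
&\ref{p:tree}(i)\\\hline
\eqref{e:logep}&$H$&$\gamma$
&$(\gamma-1)\,\cf+(\lfloor\log_2\gamma\rfloor+2)\,\cd$
&\ref{p:exchange}\\\hline
\end{tabular}
\smallskip
\caption{Choices in Proposition~\ref{p:transfer}}\label{tab}
\end{table}

In the first row, $L_H-m_H+1=2(n-1)+(g-1)(\cf-2)$. This is nondecreasing in
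$g$ if $\cf\ge2$, and $\cf=1$ forces $g=1$. In the second row,
$L_H-m_H+1=2(n-1)+(\cf-2)^2$. The other rows give their bounds directly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dec}]
Each $\digr(A_k)$ has circumference at most $\cf$. Apply \eqref{e:Wi} to
$A_k$, or \eqref{e:DM} if this circumference is $1$. The last matrix of the
sequence has no cycle, so all entries of its $t$-th power are $-\infty$ for
$t\ge2(n-1)\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Kim}]
We begin with a counting fact. Suppose that a sequence runs in cyclic order
through $d$ disjoint classes of total size at most $x=d\rho+s$, where
$0\le s<d$. Suppose that, for some integer $k$, it has at most $2|Y|+k$
terms in each class $Y$. Then its number of terms is at most
\begin{equation}\label{e:count}
d(2\rho+k)+s=2x-s+dk.
\end{equation}
Otherwise every class would receive at least $2\rho+k$ terms, and $s+1$
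classes would receive more. All classes would then have at least $\rho$
elements, and $s+1$ of them would have more, for a total greater than $x$.

Let $Z$ be a shortest cycle of a critical component, of length $g=qd$.
Every cycle of $\digr(A)$ has equally many nodes in all cyclic classes. In
particular $\cf\le d\lfloor n/d\rfloor$. Apply Proposition~\ref{p:tree}(i)
with $m=g$, with $X$ containing the nodes of $Z$, and with $c_Y=\cf/d$ for
each cyclic class $Y$. Then \eqref{e:count} applies with $x=n$ and
$k=(q-1)\,\cf/d-q$. So
\[
L=2n-(n\bmod d)+(q-1)\,\cf-g-1
\]
is a reduction bound for $(Z,g)$. We have
\[
L-g+1=2(n-d)-(n\bmod d)+(q-1)(\cf-2d)\le F(n),
\]
because either $\cf\ge2d$ or $g=\hg=d$. Proposition~\ref{p:transfer} gives
the first claim.

For the second, we pass to the bipartite digraph of a factorization, as
in~\cite{MNSS}. Write $A=A'A''$ with inner dimension $r$. Let $\digr'$ have
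the nodes $1,\dots,n$ and $r$ auxiliary nodes $\alpha$, with edges
$(i,\alpha)$ and $(\alpha,j)$ given by the finite entries of $A'$ and
$A''$. Delete the auxiliary nodes that lack an incoming or an outgoing
edge. Each walk of $\digr(A)$ lifts to a walk of $\digr'$ with the same
weight and twice the length. Each walk of $\digr'$ between original nodes
projects to a walk of $\digr(A)$ of at least the same weight.

The predecessors of an auxiliary node have a common successor in
$\digr(A)$, so they lie in one cyclic class. This splits the auxiliary
nodes into $d$ classes, which walks visit in cyclic order. A cycle of
$\digr'$ projects to a cycle. Hence its weight is at most $0$, its length
is a multiple of $2d$, and it has at most $c/d$ nodes in each auxiliary
class, where $c=\min(\cf,d\lfloor r/d\rfloor)$. A lift $Z'$ of a shortest
cycle $Z$ of a critical component is a cycle. Indeed, a repeated auxiliary
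node would split it into two closed walks of weight $0$, and these would
project to shorter critical cycles in the same component. In particular
$\hg\le c$.

Let $t\ge F(r)+1$ and let $(CS^tR)_{ij}$ be finite. As in
Lemma~\ref{l:indep}, this entry is the weight of a walk that meets such a
cycle $Z$ and has length congruent to $t$ modulo $g=l(Z)$. Lift this walk.
Apply Proposition~\ref{p:tree}(i) in $\digr'$, with modulus $2g$, divisor
$2d$, and $X$ the node set of $Z'$. By \eqref{e:count} with $x=r$, the
number of visits of the resulting walk to auxiliary nodes is at most
\[
2r-(r\bmod d)+(g/d-1)c-g\le F(r)+g.
\]
This number is half the length of the walk and is congruent to $t$ modulo
$g$, so it is at most $t$. Insert copies of $Z'$ to reach length $2t$, and
project. This proves $A^t\ge CS^tR$. The inequality
$A^t\le CS^tR\oplus\BN^t$ holds for all $t$ by Theorem~\ref{t:walks}.
\end{proof}

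\section{Proof of the Upper Bounds in Theorems~\ref{t:T2}
and~\ref{t:int}}\label{s:T2}

In~\cite{MNS}, the entries of $CS^tR$ and of $B^t$ are estimated
separately. We compare them directly, by adding to a noncritical walk a
detour to a critical cycle. The cost of correcting the length of the detour
grows with the greatest common divisor of two cycle lengths. For integer
weights, the lower bound on the difference of the two cycle means grows by
the same factor. This cancellation gives the cubic bound.

Let $A$ be irreducible, with $\lambda(A)=0$ and $w=\|A\|>0$. Its finite
entries lie in $[-\theta w,(1-\theta)w]$ for some $\theta\in[0,1]$. Let $W$
be a walk from $i$ to $j$, of length $t\ge n-1$, without critical nodes. It
repeats a node, so a decomposition of $W$ contains a cycle. Fix a
decomposition, and let $Z$ be a cycle of greatest mean in it. Let $b$ be
the length of $Z$ and $-\mu<0$ its mean. Let $\Gamma$ be a critical cycle,
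of length $a$. It is disjoint from $Z$. Set
\[
e=\gcd(a,b),\qquad f=n-a-b,\qquad\Phi=\theta w\big(n+2-(a+b)\theta\big).
\]

\begin{lemma}\label{l:detour}
There is a closed walk that meets $\Gamma$, visits every node of $Z$, has
length divisible by $a$, and has weight at least
$-e\Phi-f\theta w-(a+1)b\mu$.
\end{lemma}

\begin{proof}
Take a shortest path $P_1$ from $Z$ to $\Gamma$ and a shortest path $P_2$
from $\Gamma$ to $Z$. Their inner nodes are among the $f$ nodes outside
both cycles. Join them by a path $P_\Gamma$ along $\Gamma$ and a path $P_Z$
along $Z$ into a closed walk $Q=P_1P_\Gamma P_2P_Z$.

Let $x=l(P_Z)$. Then $p(P_Z)\ge-\theta wx$. Considering the rest of $Z$, we
also have $p(P_Z)\ge-b\mu-(1-\theta)w(b-x)$. Average these inequalities
with coefficients $1-\theta$ and $\theta$, and do the same for $\Gamma$.
This gives
\[
p(P_Z)\ge-\theta(1-\theta)wb-b\mu,\qquad
p(P_\Gamma)\ge-\theta(1-\theta)wa.
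\]
Note that $\Phi=(f+2)\theta w+\theta(1-\theta)w(a+b)$. As $P_1$ and $P_2$
have at most $f+1$ edges each, we get $p(Q)\ge-\Phi-f\theta w-b\mu$.

Decompose $Q$ into cycles. Each node of $P_\Gamma$ or $P_Z$ has exactly one
incoming and one outgoing edge in $Q$. So a cycle of the decomposition
contains each of these two paths either entirely or not at all. It has at
most $f+2$ other edges, since each of them ends at one of the $f$ outside
nodes, at the last node of $P_1$, or at the last node of $P_2$. Hence its
weight is at least $-\Phi-b\mu$.

Take $e-1$ copies of every cycle of this decomposition. Their total length
is congruent to $-l(Q)$ modulo $e$. By Lemma~\ref{l:zero}, we can discard
all but at most $e-1$ of them and keep this congruence. Insert the
remaining ones into $Q$; the length is now divisible by $e$. Then insert
$y$ copies of $Z$, with $1\le y\le a/e$ chosen to make the length divisible
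by $a$. The resulting weight is at least
\[
-e\Phi-f\theta w-(e+a/e)\,b\mu,
\]
and $e+a/e\le a+1$.
\end{proof}

\begin{proposition}\label{p:T2}
If $t\ge\frac{n(n+1)}2-1+\frac{e\Phi+f\theta w}{\mu}$, then
$p(W)\le(CS^tR)_{ij}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:tree}(i) to the fixed decomposition of $W$, in the
digraph induced by the $n-a$ nodes outside $\Gamma$. Take $m=a$, $d=1$,
$c_Y=n-a$, and $X$ the node set of $Z$. We obtain a walk $V$ that meets
$Z$, with $l(V)\equiv t\pmod a$ and $l(V)\le(a+1)(n-a)-b-1$. All discarded
cycles have mean at most $-\mu$, so $p(V)\ge p(W)+\mu(t-l(V))$.

Insert into $V$ the closed walk of Lemma~\ref{l:detour}. By
Corollary~\ref{c:walks},
\[
(CS^tR)_{ij}\ge p(W)+\mu\big(t-l(V)-(a+1)b\big)-e\Phi-f\theta w.
\]
Since $b\le n-a$, we have
\[
l(V)+(a+1)b\le(2a+1)(n-a)-1\le\frac{n(n+1)}2-1.
\]
The last step holds because the integers $2a+1$ and $2(n-a)$ have sum
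$2n+1$. The claim follows.
\end{proof}

Suppose that a number $\Delta\ge0$ bounds $(e\Phi+f\theta w)/\mu$ for all
walks $W$ of $\digr(B)$ as above. Since $\frac{n(n+1)}2-1\ge n-1$,
Proposition~\ref{p:T2} gives, after rounding up,
\begin{equation}\label{e:Delta}
T_2(A,B)\le\Delta+\frac{n(n+1)}2.
\end{equation}

\begin{proof}[Proof of \eqref{e:T2}]
For a walk of $\digr(B)$ we have $\mu\ge\lambda(A)-\lambda(B)$. From
$a+b\ge2e$ we get
\begin{align*}
e\Phi+f\theta w&\le w\big(e\theta(n+2)-2(e\theta)^2+(n-2e)\theta\big)\\
&=w\big(n\,e\theta-2(e\theta)^2+n\theta\big)\le w\Big(\frac{n^2}8+n\Big).
\end{align*}
Now use \eqref{e:Delta}.
\end{proof}

\begin{proof}[Proof of \eqref{e:int}]
Take $B=\BN$. The number $\mu$ is the difference of the means of $\Gamma$
and $Z$, which normalization does not affect. For the original integer
weights, these means are fractions with denominators $a$ and $b$. Hence
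$\mu\ge e/(ab)$. With $x=a+b\le n$, we obtain
\begin{align*}
\frac{e\Phi+f\theta w}{\mu}&\le ab\,(\Phi+f\theta w)
=ab\,w\,\theta\,(2n+2-x-x\theta)\\
&\le\frac{x^2}4\,w\,\frac{(2n+2-x)^2}{4x}
=\frac{w}{16}\,x(2n+2-x)^2\le\frac2{27}(n+1)^3w.
\end{align*}
The last step uses that $x(2n+2-x)^2$ is greatest on $[0,2n+2]$ at
$x=2(n+1)/3$. By \eqref{e:Delta}, the right side of \eqref{e:int} bounds
$T_2(A,B)$.

It also bounds $T_1(A,B)$. Indeed, $T_1(A,B)\le(n-1)^2+1$ by
Theorem~\ref{t:T1}, and
\[
(n-1)^2+1-\frac{n(n+1)}2=\frac{(n-1)(n-4)}2\le\frac2{27}(n+1)^3.
\]
We conclude by \eqref{e:max}.
\end{proof}

\section{Tightness of the Bounds}\label{s:tight}

\subsection{The weak CSR threshold}

If $\lambda(A)=0$ and $a^{(t)}_{ij}<(CS^tR)_{ij}$ for some $i,j$, then
$T_1(A,B)>t$ for every $B$. We use this in both constructions.

\begin{proof}[Proof of Theorem~\ref{t:tight}(i)]
Start from the classical extremal digraph of \cite{DM} (see
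also~\cite{MNS2}): the cycle $1\to2\to\dots\to c\to1$ with the extra edge
$(g,1)$. Give the edge $(g,g+1)$ weight $-1$ and the others weight $0$.

Let $k=n-c$. If $k=0$, set $i=g+1$ and $j=c$. Otherwise add nodes
$x_1,\dots,x_k$ and set $i=j=x_k$. Add the edges $(c,x_1)$ and $(x_1,g+1)$,
and the edges $(x_s,x_{s+1})$ and $(x_{s+1},x_s)$ for $s<k$. Give each new
edge weight $-(g+1)$. The new cycles have lengths $2$ and $c-g+1$. So
$\cf=c$, and the critical graph is the cycle on $1,\dots,g$, of weight $0$.

Consider the walk from $i$ to $j$ made of $2k$ new edges, the path from
$g+1$ to $c$, and $g$ copies of the cycle on $1,\dots,c$. It meets the
critical graph and has length $L=2k+(c-g-1)+gc$. So for $t=L-g$ we have
$(CS^tR)_{ij}\ge-2k(g+1)-g$.

Suppose that a walk of length $t$ from $i$ to $j$ has at least this weight.
Then it uses at most $2k$ new edges. As $t>2k$, it consists of exactly $2k$
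new edges and a walk from $g+1$ to $c$ in the original digraph. The latter
decomposes into the path from $g+1$ to $c$, some number $u$ of cycles of
length $c$, and some number $y$ of cycles of length $g$. Thus
$uc+yg=g(c-1)$. So $u<g$ and $g$ divides $u$, whence $u=0$ and $y>0$. This
is impossible, because the path is disjoint from the cycle of length $g$.

Therefore $T_1(A,B)\ge t+1=2(n-1)+(g-1)(c-2)$, and \eqref{e:DM} gives
equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tight}(ii)]
Let $k=\lfloor\log_2g\rfloor$, $\rho=2^k-1$ and $x\ge1$. Take a tree made
of $k+2$ paths with $x$ edges each, issuing from a common center. Replace
each tree edge by a directed cycle of length $2g$ on which its two ends are
opposite. Call these cycles \emph{links}. Give each link total weight
$-\varepsilon$, where $0<\varepsilon x(k+2)<1$.

At $k$ of the tips of the tree, attach cycles $Z_0,\dots,Z_{k-1}$, where
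$Z_s$ has length $2^s$ and weight $-(2^sg+1)$. At another tip, attach a
cycle $\Gamma$ of length $g$ and weight $0$. Let $i$ be the remaining tip.
There are no other cycles, so $\cf=2g$ and the critical graph is $\Gamma$.
The tree nodes on a directed path form a path of the tree, and fewer than
$g$ edges precede the first of them or follow the last. Hence
$2gx\le\cd<2g(x+1)$.

The closed walk at $i$ that uses each link and each $Z_s$ once meets
$\Gamma$. It has length $L=2gx(k+2)+\rho$ and weight greater than
$-(g\rho+k+1)$. So for $t=L-g$ we have $(CS^tR)_{ii}>-(g\rho+k+1)$.

Suppose that a closed walk at $i$ of length $t$ has weight greater than
$-(g\rho+k+1)$. In its decomposition, the copies of the cycles $Z_s$ have
total length congruent to $\rho$ modulo $g$. Since $\rho<g$ and $g^2>k$,
the weight forces this total to be $\rho$, and the number of copies to be
at most $k$. The only way to write $2^k-1$ as a sum of at most $k$ powers
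of $2$ is its binary expansion. So each $Z_s$ occurs exactly once. The
remaining length $t-\rho$ is an odd multiple of $g$, so $\Gamma$ occurs
too. The walk thus visits all tips and uses all links. Its length is then
at least $L$, a contradiction.

Therefore $T_1(A,B)>t>(k+2)(\cd-2g)-g$.
\end{proof}

\begin{remark}\label{r:rank}
No function of the factor rank bounds $T_1(A,\BCT)$. For $n\ge2$, let
$a_{11}=-1$, let $a_{1j}=-n$ for $j>1$, and let all other entries be $0$.
The factor rank is at most $2$. Node $1$ has level $-1$, and a Hamiltonian
cycle has mean $-1$. So every $\thr(\mu)$ is strongly connected, and all
entries of $\BCT$ are $-\infty$. Since $a_{11}^{(t)}=\max(-t,-n)$, we get
$T_1(A,\BCT)\ge n$.
\end{remark}

\subsection{Domination of the CSR term}

\begin{proof}[End of the proof of Theorem~\ref{t:T2}]
Let $n=4a-1$ and $0<\delta<1$. Take disjoint cycles $\Gamma$ and $Z$ of
length $a$, with edge weights $0$ and $-\delta$ respectively. Add a cycle
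$Q$ of length $2a+1$, with edge weights $-1$, that shares exactly one node
with each of them. Then $\|A\|=1$, $N_{ct}=N_c$ and
$\lambda(A)-\lambda(B)=\delta$.

Let $i$ be a node of $Z$ and let $t$ be a multiple of $a$. A closed walk at
$i$ that meets $\Gamma$ and has length divisible by $a$ contains at least
$a$ copies of $Q$. So $(CS^tR)_{ii}\le-a(2a+1)$, while
$b^{(t)}_{ii}=-\delta t$. Hence
\[
T_2(A,B)\ge\frac{a(2a+1)}\delta-a=\frac{(n+1)(n+3)}{8\delta}-a.
\]
Let $\delta\to0$ and then $n\to\infty$.
\end{proof}

The last construction uses two cycles of consecutive lengths. This is the
usual source of cubic transients; compare \cite{ER,CBFN}.

\begin{proof}[End of the proof of Theorem~\ref{t:int}]
Let $b=\lfloor n/3\rfloor$, $a=b+1$ and $k=n-2b$. Take disjoint cycles
$\Gamma$ and $Z$ of lengths $a$ and $b$. On each, give one edge weight $-1$
and the others weight $0$. Join a node $i$ of $Z$ to a node of $\Gamma$ by
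a path with $k$ edges through new nodes. Add the reverse of each of these
edges, and give all $2k$ of them weight $-w$. The matrix has size $n$ and
$\|A\|=w$. Its critical graph is $\Gamma$, and $\lambda(A)=-1/a$.

Normalize by adding $1/a$ to all weights. A closed walk at $i$ that meets
$\Gamma$ contains each of the $k$ cycles of length $2$ on the joining path.
So $(CS^tR)_{ii}\le-2k(w-1/a)$. If $b$ divides $t$, then going around $Z$
gives $a^{(t)}_{ii}\ge-t/(ab)$. Hence $A^t\ne CS^tR$ for every multiple $t$
of $b$ below $2bk(aw-1)$, and
\[
T(A)>2abk\,w-2bk-b.
\]
The numbers $a,b,k$ have sum $n+1$, and each differs from $(n+1)/3$ by at
most $1$. So $abk=(n+1)^3/27+O(n)$. Together with \eqref{e:int}, this
proves the theorem.
\end{proof}

\end{document}
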